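\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{construction}[theorem]{Construction}

\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\prsat}{sat^\ast}
\DeclareMathOperator{\wt}{wt}
\setenumerate[0]{label=(\arabic*)}

\title{Proper rainbow saturation for arbitrary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{proper rainbow saturation number} $\prsat(n,H)$ is the least size of an $n$-vertex graph that is edge-maximal subject to having a proper edge-colouring with no rainbow copy of $H$. Lane and Morrison asked how $\prsat(n,T)$ behaves for an arbitrary tree $T$. We prove that every non-star tree satisfies $\prsat(n,T)\le(\frac32\delta_e+4)n+O(1)$, where $\delta_e$ is the least degree of a non-leaf with exactly one non-leaf neighbour. In earlier general bounds, the coefficient of $n$ grew with the order of $T$. When no non-leaf has degree below $\delta_e$, we determine the coefficient to be $\delta_e/2+O(\log\delta_e)$. We also prove that $\prsat(n,T)=n+O(1)$ for almost every tree $T$. Finally, we answer a question of Lane and Morrison by showing that, among trees of a given order, $\prsat(n,T)$ is largest for the star and smallest for the subdivided star.
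\end{abstract}

\section{Introduction}

A graph is \emph{$H$-saturated} if it is edge-maximal subject to containing no copy of $H$. The least size of such a graph on $n$ vertices is the \emph{saturation number} $\sat(n,H)$. This parameter goes back to Erd\H{o}s, Hajnal, and Moon~\cite{EHM}, and its literature is surveyed in~\cite{survey}.

An edge-colouring is \emph{proper} if edges with a common endpoint have different colours, and a subgraph is \emph{rainbow} if no colour appears on it twice. A graph $G$ is \emph{properly rainbow $H$-saturated} if:
\begin{enumerate}
\item some proper edge-colouring of $G$ has no rainbow copy of $H$;
\item no graph obtained by adding an edge to $G$ has such a colouring.
\end{enumerate}
The least size of such a graph on $n$ vertices is the \emph{proper rainbow saturation number} $\prsat(n,H)$. Bushaw, Johnston, and Rombach~\cite{BJR} defined it as a counterpart to the rainbow Tur\'an number of Keevash, Mubayi, Sudakov, and Verstra\"ete~\cite{KMSV}.

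Lane and Morrison~\cite{LM} made the first systematic study of this parameter for trees. They determined it for subdivided stars and bounded it for double stars. They also showed that it is $n+O(1)$ for paths on at least five vertices and for certain brooms and caterpillars. The result for paths was found independently by Baker et al.~\cite{Baker}; see also~\cite{talk} for work on particular trees. Lane and Morrison posed the problem of finding the asymptotics of $\prsat(n,T)$ for an arbitrary tree $T$~\cite[Problem~7.2]{LM}, and asked for a parameter of $T$ that approximates it.

The known general lower bounds are local. Let $\delta_2(T)$ be the least degree of a non-leaf of $T$, and let $\wt(T):=\min_{uv\in E(T)}\max\{d(u),d(v)\}$. In a properly rainbow $T$-saturated graph the vertices of degree at most $\wt(T)-2$ form a clique, since a new edge between two of them lies in no copy of $T$. Hence
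\begin{equation}\label{eq:lower}
\prsat(n,T)\ge\frac{\wt(T)-1}{2}\,n-O(1)\ge\frac{\delta_2(T)-1}{2}\,n-O(1).
\end{equation}
This argument comes from classical saturation~\cite{FFGJ,CP,BR}, and the bound in terms of $\delta_2$ was transferred to $\prsat$ in~\cite{LM}. In the known general upper bounds~\cite{BJR,LM2}, on the other hand, the coefficient of $n$ grows with the order of $T$.

Our main result is a local upper bound. An \emph{end-star} of a tree consists of a non-leaf with exactly one non-leaf neighbour, called its \emph{centre}, together with the adjacent leaves. Every tree other than a star has at least two end-stars. The \emph{minimum end-degree} $\delta_e(T)$ is the least degree of the centre of an end-star. It was introduced by R.~Faudree, Gould, and Jacobson~\cite{FGJ} in the study of weak saturation (see also~\cite{CLY}), and it satisfies $\delta_2(T)\le\wt(T)\le\delta_e(T)\le\Delta(T)$.

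\begin{restatable}{theorem}{general}\label{thm:general}
Let $T$ be a non-star tree, and write $\delta_e=\delta_e(T)$ and $\delta_2=\delta_2(T)$. Then
\[
\prsat(n,T)\le\min\left\{\frac{3\delta_e}{2}+4,\ \frac{\delta_e}{2}+\frac{2\delta_e}{\delta_2-1}+4\log_2\delta_2\right\}n+O(1).
\]
\end{restatable}

For example, one leaf with a neighbour of degree $2$ forces $\prsat(n,T)\le7n+O(1)$, whatever the rest of $T$ looks like. In general the coefficient of $n$ is $O(\Delta(T))$. By~\eqref{eq:lower}, Theorem~\ref{thm:general} determines this coefficient up to a constant factor whenever $\wt(T)=\Omega(\delta_e(T))$. It also gives the following.

\begin{corollary}\label{cor:tight}
If $T$ is a non-star tree with $\delta_e(T)=\delta_2(T)=d$, then
\[
\frac{d-1}{2}\,n-O(1)\le\prsat(n,T)\le\left(\frac d2+4\log_2d+4\right)n+O(1).
\]
\end{corollary}

The ratio of the two coefficients tends to $1$ as $d\to\infty$, uniformly in the order and shape of $T$. Under a parity condition we can remove the logarithmic term.

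\begin{restatable}{theorem}{parity}\label{thm:parity}
Let $T$ be a non-star tree. Suppose that one class of the bipartition of $T$ contains at least half of the leaves and also contains the centre of an end-star with $\delta_e(T)$ vertices. Then
\[
\prsat(n,T)\le\frac{\delta_e(T)}{2}\,n+O(1).
\]
\end{restatable}

This solves the problem of Lane and Morrison for almost all trees.

\begin{restatable}{corollary}{almostall}\label{cor:almost}
The proportion of trees $T$ of order $k$ for which $\prsat(n,T)=n+O(1)$ tends to $1$ as $k\to\infty$. This holds for both labelled and unlabelled trees.
\end{restatable}

Let $T_k^*$ be the star $K_{1,k-2}$ with one edge subdivided. It is shown in~\cite{LM}, using~\cite{KT} in the case of the star, that
\[
\prsat(n,T_k^*)=\left(1-\frac1{k+1}\right)n+O(1)
\quad\text{and}\quad
\prsat(n,K_{1,k-1})=\frac{k-2}{2}\,n+O(1).
\]
Lane and Morrison asked whether every other tree of order $k$ lies strictly between these two~\cite[Question~7.4]{LM}. We show that it does. There are no other trees when $k=4$.

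\begin{restatable}{theorem}{extremal}\label{thm:extremal}
Let $T$ be a tree of order $k\ge5$ other than $T_k^*$ and $K_{1,k-1}$. Then
\[
\left(1-\frac1{k+2}\right)n-O(1)\le\prsat(n,T)\le\frac{k-3}{2}\,n+O(1).
\]
In particular, $\prsat(n,T_k^*)<\prsat(n,T)<\prsat(n,K_{1,k-1})$ for all large $n$.
\end{restatable}

The new part of Theorem~\ref{thm:extremal} is the upper bound. The lower bound also follows from~\eqref{eq:lower} and the bound $\prsat(n,T)\ge n-1$ for trees of diameter at least $4$ in~\cite{Baker}; we give a short direct proof.

The minimum end-degree also bounds the classical saturation number.

\begin{restatable}{proposition}{classical}\label{prop:classical}
If $T$ is a non-star tree with $\delta_e(T)\ge3$, then $\sat(n,T)\le\frac{\delta_e(T)+1}{2}\,n+O(1)$.
\end{restatable}

Section~\ref{sec:core} reduces upper bounds on $\prsat(n,T)$ to an embedding problem in a fixed finite graph. We apply this reduction to obtain Theorem~\ref{thm:parity} and Corollary~\ref{cor:almost} in Section~\ref{sec:almost}, Theorem~\ref{thm:general} in Section~\ref{sec:general}, and Theorem~\ref{thm:extremal} in Section~\ref{sec:extremal}. Section~\ref{sec:classical} contains the proof of Proposition~\ref{prop:classical}, and Section~\ref{sec:concl} describes what remains open.

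\subsection{Notation and terminology}

All colourings are of edges, with colours taken from an infinite set. We write $[q]:=\{1,\dots,q\}$. Constants hidden in $O(1)$ may depend on $T$.

From now on, $T$ is a non-star tree of order $k$, and $s:=\delta_e(T)-1$. We fix an end-star with $s$ leaves. Its centre is $a$, the non-leaf neighbour of $a$ is $r$, and $T^-$ is the tree obtained by deleting this end-star from $T$.

A colouring is \emph{good} if it is proper and has no rainbow copy of $T$. A graph is \emph{good} if it has a good colouring. Subgraphs of good graphs are good, and the properly rainbow $T$-saturated graphs are the edge-maximal good graphs.

An \emph{embedding} is an injective homomorphism. An embedding into a coloured graph \emph{uses} the vertices in its image and the colours on the images of edges, and it \emph{avoids} all other vertices and colours.

\section{Saturated graphs from a finite core}\label{sec:core}

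As in the constructions for paths in~\cite{Baker,LM}, we attach many small pieces to a bounded core. Those constructions rely on a description of the good colourings of the core. We avoid this by following K\'aszonyi and Tuza~\cite{KT}: we add edges until the graph is saturated, and bound the number of edges added. We begin with two simple facts.

\begin{obs}\label{obs:branch}
Let $v\in V(T)$. Every component of $T-v$ with at least two vertices contains an end-star of $T$, and so has at least $s+1$ vertices.
\end{obs}
\begin{proof}
Take a vertex of the component farthest from $v$. It is a leaf, and its neighbour is the centre of an end-star that lies in the component.
\end{proof}

\begin{obs}\label{obs:greedy}
Let $f$ be a rainbow embedding of a tree with $p$ edges into a properly coloured tree $F$. Suppose that $f$ avoids a set $S$ of vertices and colours. If $d_F(f(v))>p+|S|$, then $f$ can be extended to a new neighbour of $v$ so that it remains rainbow and avoids $S$.
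\end{obs}
\begin{proof}
Each used colour and each element of $S$ excludes at most one edge at $f(v)$. Since $F$ is a tree, an edge at $f(v)$ with an unused colour leads to an unused vertex.
\end{proof}

Fix a graph $H$, the \emph{core}, and a nonempty set $X\subseteq V(H)$ of \emph{hubs}. For graphs $G\supseteq H$ and $J$, we form $G(J,M)$ from $G$ by adding, for each hub $x$, a further $M$ disjoint copies of $J$ and joining all their vertices to $x$. Thus $H(K_1,M)$ is $H$ with $M$ pendant edges at each hub.

Suppose that $H$ is coloured, and let $x\in X$. An \emph{obstacle for $x$} is a colour or a vertex of $H-x$. An \emph{$x$-frame} is a rainbow embedding $f$ of $T^--L$ into $H$, for some set $L\subseteq V(T^-)$ of leaves of $T$, such that $f(r)=x$ and $f$ maps the neighbour of each vertex of $L$ to a hub.

\begin{lemma}\label{lem:core}
Let $J$ be a $D$-regular graph, let $c\ge0$ be an integer, and put $b:=D+1+c$. Suppose that the following hold.
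\begin{enumerate}
\item $H(J,M)$ is good for every $M$.
\item Let $H$ be properly coloured, and for each $x\in X$ let $O_x$ be any set of $b$ obstacles for $x$, at most $c+1$ of which are vertices. Then, for some $x\in X$, some $x$-frame avoids at least $s$ elements of $O_x$.
\end{enumerate}
Then $\prsat(n,T)\le(D/2+1+c)n+O(1)$.
\end{lemma}
\begin{proof}
Let $R:=((2s+2)k)^{4^b}$. Call a hub $x$ \emph{crowded} in a graph $G\supseteq H$ if $G-V(H)$ contains $R$ vertex-disjoint stars with $D$ leaves each, whose centres are adjacent to $x$ and have degree at least $b+1$ in $G$. (When $D=0$, these stars are single vertices.)

\begin{claim}\label{clm:crowded}
If $G\supseteq H$ is good and every hub has degree at least $2k$ in $G$, then some hub is not crowded in $G$.
\end{claim}
\begin{proof}[Proof of Claim]
Let $\phi$ be a good colouring of $G$, and suppose that every hub is crowded. Consider a hub $x$. For each of its $R$ centres $y$, choose distinct neighbours $z_1(y),\dots,z_b(y)$ of $y$ other than $x$, where the first $D$ are the leaves of its star.

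A function on a set of size $p^2$ is constant or injective on some subset of size $p$. Applying this $2b$ times gives a set $Y_x$ of $(2s+2)k$ centres on which each of the functions
\[
y\mapsto z_i(y)\qquad\text{and}\qquad y\mapsto\phi(yz_i(y))\qquad(i\in[b])
\]
is constant or injective. Since $\phi$ is proper, the two functions with index $i$ are not both constant. If one of them is constant and its value is a colour or a vertex of $H$, let $o_i$ be this value. Otherwise, let $o_i$ be a new colour that does not appear on $G$. Then $O_x:=\{o_1,\dots,o_b\}$ is a set of $b$ distinct obstacles for $x$. For $i\le D$ the function $z_i$ is injective, so at most $b-D=c+1$ of these obstacles are vertices.

By (2), there are a hub $x$, an $x$-frame $f$, and a set $I\subseteq[b]$ of size $s$ such that $f$ avoids the obstacles $o_i\in O_x$ with $i\in I$. Each of the $2s$ functions with index in $I$ is either injective on $Y_x$ or has a constant value that $f$ avoids. The function $y\mapsto\phi(xy)$ is also injective. As $f$ uses fewer than $k$ vertices and fewer than $k$ colours, there is some $y\in Y_x$ at which $f$ avoids the values of all $2s+1$ functions.

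Map $a$ to $y$ and its leaves to the vertices $z_i(y)$ with $i\in I$. The $s+1$ new edges meet at $y$, so the embedding remains rainbow. Each vertex still missing is a leaf whose neighbour is mapped to a hub. Hubs have degree at least $2k$, so these leaves can be added one at a time using new vertices and new colours. This gives a rainbow copy of $T$, a contradiction.
\end{proof}

Let $\mathcal G$ be the family of finite graphs $G\supseteq H$ such that $G(J,M)$ is good for every $M$. By (1), $H\in\mathcal G$. Choose $G\in\mathcal G$ with as many crowded hubs as possible. By Claim~\ref{clm:crowded} applied to $G(J,2k)$, some hub $x$ is not crowded in $G$.

Let $C:=|V(G)|+R(b+1)$. Up to isomorphisms fixing $H$, there are finitely many graphs $G'\supseteq H$ on at most $C$ vertices. We may therefore fix $M$ such that, for each of these graphs, if $G'(J,M)$ is good then $G'\in\mathcal G$.

For large $n$, form an $n$-vertex graph $G_n$ from $G(J,M+C)$ by joining further copies of $J$ to $x$ and adding fewer than $|V(J)|$ isolated vertices. Then $G_n$ is good and has $(D/2+1)n+O(1)$ edges. Add edges to $G_n$ to obtain an edge-maximal good graph $G^*$.

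Suppose that $x$ is crowded in $G^*$. Then it is already crowded in a subgraph $G'\supseteq G$ of $G^*$ on at most $C$ vertices. At each hub, at least $M$ of the attached copies of $J$ are disjoint from $G'$, so $G^*$ contains $G'(J,M)$. Hence $G'\in\mathcal G$. But $G'$ has more crowded hubs than $G$, a contradiction.

It follows that fewer than $R$ of the copies of $J$ attached to $x$ contain a vertex of degree greater than $b$ in $G^*$. So all but $O(1)$ vertices are incident with at most $b-(D+1)=c$ edges of $E(G^*)\setminus E(G_n)$. Therefore $|E(G^*)|\le(D/2+1+c)n+O(1)$.
\end{proof}

We will mostly take $J=K_s$, as in the construction for double stars in~\cite{LM}.

\begin{corollary}\label{cor:core}
Let $c\ge0$ be an integer. Suppose that the following hold.
\begin{enumerate}
\item $H(K_1,M)$ is good for every $M$.
\item Let $H$ be properly coloured, and for each $x\in X$ let $O_x$ be any set of $s+c$ obstacles for $x$. Then, for some $x\in X$, some $x$-frame avoids at least $s$ elements of $O_x$.
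\end{enumerate}
Then $\prsat(n,T)\le(\delta_e(T)/2+c)n+O(1)$.
\end{corollary}
\begin{proof}
Each copy of $K_s$ added in forming $H(K_s,M)$ is attached at a single vertex. By Observation~\ref{obs:branch}, no copy of $T$ contains an edge inside one of these cliques. So a good colouring of $H(K_1,sM)$ extends, using new colours, to a good colouring of $H(K_s,M)$. Now apply Lemma~\ref{lem:core} with $J=K_s$ and $D=s-1$.
\end{proof}

\section{Almost all trees}\label{sec:almost}

Our cores are designed so that they can be coloured with one colour too few for a rainbow copy of $T$. The simplest example gives Theorem~\ref{thm:parity}, which we now recall.

\parity*

\begin{proof}
Choose $a$ in the class described in the statement, and let $L$ be the set of leaves in that class. The leaves adjacent to $a$ are not in $L$. Put $q:=|E(T)|-|L|-1$, so that $T^--L$ has $q-s$ edges. Let $H$ be the ball of radius $k$ about a vertex $x$ in the $q$-regular tree. Let $X$ be the set of vertices at even distance from $x$. We apply Corollary~\ref{cor:core} with $c=0$.

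Colour $H$ properly with $[q]$, and give the pendant edges added in $H(K_1,M)$ distinct new colours. All the added vertices lie in one class of the bipartition of $H(K_1,M)$. So, in any copy of $T$, the added vertices are leaves from a single class of $T$, and there are at most $|L|$ of them. The copy therefore has at least $q+1$ edges in $H$ and is not rainbow. This proves (1).

Now take any proper colouring of $H$ and any set $O_x$ of $s$ obstacles for $x$. Map $r$ to $x$, and embed $T^--L$ one edge at a time, avoiding $O_x$. Observation~\ref{obs:greedy} applies at each step, since $(q-s-1)+s<q$. The neighbours of the vertices in $L$ lie in the same class as $r$, so they are mapped to hubs. This proves (2).
\end{proof}

\almostall*

\begin{proof}
Call a path $v_1,\dots,v_6$ in $T$ \emph{special} if exactly one edge joins it to the rest of $T$, and that edge is incident with $v_3$. In a special path, $v_2$ and $v_5$ are centres of end-stars, have degree $2$, and lie in opposite classes. So Theorem~\ref{thm:parity} gives $\prsat(n,T)\le n+O(1)$. Also, every connected graph $F$ of diameter at least $5$ satisfies $\prsat(n,F)\ge n-1$~\cite[Theorem~1.1]{LM}. It therefore suffices to show that almost every tree has a special path.

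Schwenk~\cite{Schwenk} proved that any fixed rooted tree occurs as a limb (a union of branches at a vertex) in almost every unlabelled tree. This settles the unlabelled case. Now let $Z$ count the special paths in a uniformly random tree on $[k]$, where $k>12$. Distinct special paths are vertex-disjoint, so Cayley's formula gives
\begin{align*}
\mathbb E[Z]&=\frac{k!}{(k-6)!}\cdot\frac{(k-6)^{k-7}}{k^{k-2}}\sim e^{-6}k,\\
\mathbb E[Z(Z-1)]&=\frac{k!}{(k-12)!}\cdot\frac{(k-12)^{k-12}}{k^{k-2}}\sim e^{-12}k^2.
\end{align*}
By Chebyshev's inequality, $\mathbb P(Z=0)\to0$.
\end{proof}

\section{General upper bound for trees}\label{sec:general}

This section is devoted to our main theorem.

\general*

The parity condition in Section~\ref{sec:almost} ensured that no placement of $T$ could use more pendant edges than the placement with $r$ on a hub. For a general tree, we instead use the diameter of $T$ to force its placement.

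Trees of diameter $3$ satisfy the hypothesis of Theorem~\ref{thm:parity}, so we assume in this section that $T$ has diameter at least $4$. Write this diameter as $2\rho$ or $2\rho+1$. The \emph{middle} of $T$ is the middle vertex or middle edge of a longest path. The \emph{depth} of a vertex is its distance from the middle. We regard $T$ as rooted at its middle, and we count each vertex as a descendant of itself. Let $j$ be the depth of $r$. Then $a$ is a child of $r$, and $j\le\rho-2$. Throughout this section, $L$ is the set of leaves of $T$ at depth $j+1$.

Call a graph \emph{layered} if its vertices are divided into levels $0,\dots,\rho$ and each edge joins consecutive levels. When $T$ has odd diameter, we also allow a matching inside level $0$. The neighbours of a vertex on the previous level are its \emph{parents}, and those on the next level are its \emph{children}. A step to a parent goes \emph{up}, and a step to a child goes \emph{down}.

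\begin{obs}\label{obs:level}
Consider a copy of $T$ in a layered graph. If no vertex is joined to two of its parents by edges of the copy, then every vertex of depth $i$ lies on level $i$.
\end{obs}
\begin{proof}
Each path in the copy consists of at most $\rho$ steps up, then at most one edge inside level $0$, then at most $\rho$ steps down. Applying this to a longest path shows that the middle of $T$ lies in level $0$. Every path leaving the middle must then go down at each step.
\end{proof}

For $q\ge2$ and $\ell\ge1$, let $F(q,\ell)$ be the following tree with levels $0,\dots,\ell$. Level $0$ is a vertex or an edge, according to the middle of $T$, and every vertex on levels $0,\dots,\ell-1$ has degree $q$. This tree has a proper colouring with $[q]$.

\subsection{End-stars close to the middle}

\begin{lemma}\label{lem:near}
Let $c:=2j$ if $T$ has even diameter, and $c:=2j+2$ otherwise. Then $\prsat(n,T)\le(\delta_e/2+c)n+O(1)$.
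\end{lemma}
\begin{proof}
Put $q:=|E(T)|-|L|-1$. Let $H:=F(q,\rho)$, and let $X$ be level $j$ of $H$. We check the conditions of Corollary~\ref{cor:core}.

Colour $H$ properly with $[q]$, and give the added pendant edges distinct new colours. By Observation~\ref{obs:level}, only vertices of $L$ can be mapped to added vertices. So every copy of $T$ has at least $q+1$ edges in $H$, and (1) holds.

Now take any proper colouring of $H$ and any sets $O_x$. Let $P$ be the path in $T$ from the middle to $r$, including the middle edge if there is one. Use Observation~\ref{obs:greedy} to find a rainbow embedding of $P$ that maps the middle to level $0$. It maps $r$ to a hub $x$ and uses at most $c$ obstacles for $x$. So it avoids a set $S\subseteq O_x$ of size $s$. Since $T^--L$ has $q-s$ edges, Observation~\ref{obs:greedy} extends this embedding to an $x$-frame that avoids $S$.
\end{proof}

\subsection{End-stars far from the middle}

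The loss in Lemma~\ref{lem:near} arises because a hub has only one route to level $0$, and a frame must use every vertex and colour on that route. We would like to give each hub several routes. This creates paths that go down and then up again, which could allow new placements of $T$. The following gadget is coloured so that such paths repeat a colour.

\begin{construction}\label{con:gadget}
Let $C_1,C_1',\dots,C_h,C_h'$ be disjoint sets of $N$ colours each. We define coloured graphs $\Gamma_0,\dots,\Gamma_h$. The graph $\Gamma_i$ has $2^i$ \emph{inputs} on its first level. Its \emph{outputs} lie $2i$ levels lower and are labelled by distinct sets of colours.

The graph $\Gamma_0$ is one vertex, which is both an input and an output, with label $\emptyset$. To form $\Gamma_i$, take two disjoint copies of $\Gamma_{i-1}$ and keep all their inputs. For each label $\Lambda$, let $g$ and $g'$ be the outputs labelled $\Lambda$ in the first and second copies. Give $g$ a new child $p_\alpha$ for each $\alpha\in C_i$, and give $g'$ a new child $p'_\beta$ for each $\beta\in C_i'$. Give each pair $p_\alpha,p'_\beta$ a new common child $x_{\alpha\beta}$. Colour the edges of the path
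\[
g,\ p_\alpha,\ x_{\alpha\beta},\ p'_\beta,\ g'
\qquad\text{with}\qquad \alpha,\ \beta,\ \alpha,\ \beta,
\]
in this order. The outputs of $\Gamma_i$ are the vertices $x_{\alpha\beta}$, with labels $\Lambda\cup\{\alpha,\beta\}$.
\end{construction}

By induction, $\Gamma_h$ has the following properties.
\begin{enumerate}[label=(G\arabic*)]
\item The colouring is proper, and every vertex other than an output has $N$ children.
\item There is exactly one descending path from each input to each output. Its $2h$ colours form the label of that output.
\end{enumerate}

\begin{lemma}\label{lem:far}
Let $h\ge1$ be an integer such that $t:=2^h\le\delta_2$, and suppose that $j>2h$. Then $\prsat(n,T)\le(\delta_e/2+c)n+O(1)$, where
\[
c:=4h+\left\lfloor\frac{s-1}{t-1}\right\rfloor.
\]
\end{lemma}
\begin{proof}
Put $\ell:=j-2h\ge1$. The \emph{depth} of an edge of $T$ is the larger depth of its endpoints. Call an edge \emph{intermediate} if its depth lies in $\{\ell+1,\dots,j\}$. Call it \emph{counted} if it is neither intermediate nor incident with $L$. Let $q+1$ be the number of counted edges. The $s+1$ edges at $a$ are counted, so $T^--L$ has $q-s$ counted edges.

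For each $i\in[\ell]$, there are at least $\delta_2$ edges of depth $i$. Indeed, a middle vertex of a tree of even diameter has at least $\delta_2$ children, and in every other case a longest path contains two vertices of depth $i-1$, each with at least $\delta_2-1$ children. The counted edges also include the $s+1\ge t$ edges at $a$ and another edge of depth $\rho$. Hence
\begin{equation}\label{eq:room}
q\ge t\ell+t\qquad\text{and}\qquad 2h\le t\le s+1.
\end{equation}

Let $N$ be sufficiently large in terms of $T$. We build a layered core $H$ in three parts.
\begin{itemize}
\item Take disjoint copies $F_1,\dots,F_t$ of $F(q,\ell)$.
\item For every tuple $(g_1,\dots,g_t)$ with $g_i$ on level $\ell$ of $F_i$, add a copy $\Gamma(g_1,\dots,g_t)$ of $\Gamma_h$ with these vertices as inputs and with all other vertices new. The outputs of these copies lie on level $j$ and form the set $X$ of hubs.
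\item At each $x\in X$, attach a new tree $B_x$ with root $x$, extending down to level $\rho$. In $B_x$, the root has degree $q$ and every other vertex above level $\rho$ has degree $q+2h$.
\end{itemize}
The sizes of the trees $F_i$ and $B_x$ do not depend on $N$.

\begin{claim}\label{clm:good}
$H(K_1,M)$ is good for every $M$.
\end{claim}
\begin{proof}[Proof of Claim]
Colour each $F_i$ properly with $[q]$. Colour each copy of $\Gamma_h$ as in Construction~\ref{con:gadget}, using its own set of new colours, and write $\Lambda(x)$ for the label of a hub $x$. Colour $B_x$ properly with $[q]\cup\Lambda(x)$, using $[q]$ on the edges at $x$. Give the added pendant edges distinct new colours. This colouring is proper. Suppose that it has a rainbow copy $T'$ of $T$.

Suppose first that some vertex is joined to two parents in $T'$. This vertex has the form $x_{\alpha\beta}$, at some stage of Construction~\ref{con:gadget}, and lies on level at least $\ell+2$. The edges to its parents use the colours $\alpha$ and $\beta$. Consider any path in $T'$ starting at $x_{\alpha\beta}$.

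If the path first goes up to $p_\alpha$, then it cannot go up again, since $p_\alpha g$ has colour $\alpha$. So it can only continue down to some $x_{\alpha\beta'}$. It cannot go up from there, since $x_{\alpha\beta'}p'_{\beta'}$ also has colour $\alpha$. The same reasoning, with the colour $\beta$, applies if the path first goes up to $p'_\beta$. Once the path goes below the level of $x_{\alpha\beta}$, it reaches any vertex with two parents by two consecutive steps down. Going up from that vertex would repeat the colour of the first of these steps.

Thus the path goes up only at its first step, if at all, and its length is at most $2+\rho-(\ell+2)<\rho$. This is impossible, because every vertex of $T$ is an endpoint of a path of length at least $\rho$.

By Observation~\ref{obs:level}, every vertex of $T'$ therefore lies on the level equal to its depth. So each counted edge lies in some $F_i$ or some $B_x$. If it lies in $B_x$, then by (G2) the intermediate edges above $x$ already use all of $\Lambda(x)$. In both cases its colour is in $[q]$. There are $q+1$ counted edges, so $T'$ is not rainbow.
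\end{proof}

It remains to check condition (2) of Corollary~\ref{cor:core}. Fix an arbitrary proper colouring of $H$, and sets $O_x$ of $s+c$ obstacles for each $x\in X$.

Choose in each $F_i$ a descending path $P_i$ from level $0$ to a vertex $g_i$ on level $\ell$. By~\eqref{eq:room}, we can do this greedily so that the $t\ell$ edges of these paths have distinct colours, none of which appears on an edge inside level $0$ of $H$. Put $\Gamma:=\Gamma(g_1,\dots,g_t)$.

Write $T_{\le p}$ for the subtree of $T$ on the vertices of depth at most $p$, and let $r_0$ be the ancestor of $r$ at depth $\ell$. Let $\Psi_i$ be the set of embeddings of $T_{\le\ell}$ into $F_i$ that map the middle to level $0$ and $r_0$ to $g_i$. These embeddings need not be rainbow. The set $\Psi_i$ is nonempty, since $T_{\le\ell}$ has at most $q$ edges, and its size does not depend on $N$.

\begin{claim}\label{clm:random}
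There is an output $x$ of $\Gamma$ with the following property. For each $i\in[t]$, every $\psi\in\Psi_i$ extends to an embedding $f_\psi$ of $T_{\le j}$ into $H$ that maps depths to levels and $r$ to $x$, such that for every intermediate edge $uv$, where $v$ is a child of $u$:
\begin{enumerate}[label=(\roman*)]
\item the colour of $f_\psi(uv)$ appears neither on $F_1\cup\dots\cup F_t$ nor on the image of another intermediate edge;
\item if $w$ has depth $j$ and is not a descendant of $v$, then the colour of $f_\psi(uv)$ does not appear on $B_{f_\psi(w)}$;
\item if $r$ is not a descendant of $v$, then neither $f_\psi(v)$ nor the colour of $f_\psi(uv)$ belongs to $O_x$.
\end{enumerate}
\end{claim}
\begin{proof}[Proof of Claim]
Choose $x$ uniformly at random from the outputs of $\Gamma$. For each $i$ and each $\psi\in\Psi_i$, extend $\psi$ as follows. Map the path from $r_0$ to $r$ onto the descending path from $g_i$ to $x$. Then, in order of depth, map each remaining vertex of $T_{\le j}$ to a uniformly random child of the image of its parent, making these choices independently.

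Fix $i$ and $\psi$. By (G1) and (G2), the path from $g_i$ to $x$ has the same distribution as a path formed by repeatedly moving to a uniformly random child in $\Gamma$. So $f_\psi$ can be generated by one independent random step for each intermediate edge.

Consider an intermediate edge $uv$, and condition on the images of all vertices that are not descendants of $v$. Then $f_\psi(uv)$ is uniform among at least $N$ edges at $f_\psi(u)$. These edges have distinct colours and distinct lower endpoints. The colours on $F_1\cup\dots\cup F_t$, the trees in (ii), and the set in (iii) when that condition applies, are all determined. They exclude a number of choices that is bounded independently of $N$. Only boundedly many further choices repeat the image of a non-descendant of $v$, or the colour on the image of an edge between two such vertices.

This accounts for every possible failure of injectivity or of (i)--(iii), since for any two intermediate edges, one does not lie below the other. Hence $f_\psi$ fails with probability $O(1/N)$. A union bound over all $i$ and $\psi$ proves the claim for large $N$.
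\end{proof}

Fix $x$ and the embeddings $f_\psi$ from Claim~\ref{clm:random}. We next choose one of the $t$ routes to $x$. Let $Q_i$ be the descending path from $g_i$ to $x$. Let $U_i$ consist of the vertices of $F_i$ and the colours of $P_i$. Let $W_i$ consist of the internal vertices of $Q_i$, the colours of $Q_i$, and the colour of the edge inside level $0$ of $F_i$, if there is one. Then $|W_i|\le4h$. The sets $U_1,\dots,U_t$ are pairwise disjoint. By (i) and the choice of the paths $P_i$, each $W_i$ is disjoint from $U:=U_1\cup\dots\cup U_t$.

\begin{claim}\label{clm:route}
For some $i\in[t]$, we have $|O_x\setminus(U_i\cup W_i)|\ge s$.
\end{claim}
\begin{proof}[Proof of Claim]
Let $\mu:=\lfloor(s-1)/(t-1)\rfloor$, so that $|O_x|=s+\mu+4h$ and $\lfloor(s+\mu)/t\rfloor\le\mu$. Put $p:=|O_x\cap U|$, and choose $i$ with $|O_x\cap U_i|\le\lfloor p/t\rfloor$. Then
\[
|O_x\setminus(U_i\cup W_i)|\ge p-\lfloor p/t\rfloor+\max\{0,\,s+\mu-p\}.
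\]
Both $\lfloor p/t\rfloor$ and $p-\lfloor p/t\rfloor$ are non-decreasing in $p$. So the right-hand side is minimised at $p=s+\mu$, where it is at least $s$.
\end{proof}

Fix such an $i$ and a set $S\subseteq O_x\setminus(U_i\cup W_i)$ of size $s$. The path $P_i$, together with the edge inside level $0$ of $F_i$ if there is one, is rainbow and avoids $S$. Since $T_{\le\ell}$ has at most $q-s$ edges, Observation~\ref{obs:greedy} extends it to a rainbow embedding $\psi\in\Psi_i$ that avoids $S$. By (i), the embedding $f:=f_\psi$ is rainbow. By (iii) and the choice of $S$, it avoids $S$.

The remaining edges of $T^--L$ are all counted. We embed them in order of depth, placing the edges below a vertex $w$ of depth $j$ in $B_{f(w)}$. Suppose that the next edge is $vv'$, where $v'$ is a child of $v$ and $v$ is a descendant of $w$. It suffices to find an edge of $B_{f(w)}$ at $f(v)$ that has an unused colour and avoids $S$. By (ii), the only used colours that can appear on $B_{f(w)}$ are those of counted edges and those of the $2h$ intermediate edges above $w$.

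\textbf{Case 1:} $v\ne w$. The vertex $f(v)$ has degree $q+2h$ in $B_{f(w)}$, and at most $(q-s-1)+2h+s$ of its edges are excluded. So a suitable edge exists.

\textbf{Case 2:} $v=w$. Since $v'\notin L$, it is not a leaf. By Observation~\ref{obs:branch}, there are at least $s$ counted edges of $T^--L$ below $v'$, and none of them has been embedded yet. So at most $q-2s-1$ counted edges have been embedded. One of the intermediate edges above $w$ is incident with $w$, so its colour appears on no edge of $B_{f(w)}$ at $f(w)$. By~\eqref{eq:room}, the number of excluded edges is at most
\[
(q-2s-1)+(2h-1)+s\le q-1.
\]
As $f(w)$ has degree $q$ in $B_{f(w)}$, a suitable edge exists.

We obtain a rainbow embedding of $T^--L$ that avoids $S$ and maps $r$ to $x$. It maps every vertex of depth $j$ to a hub, so it is an $x$-frame. The lemma now follows from Claim~\ref{clm:good} and Corollary~\ref{cor:core}.
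\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $h\ge1$ satisfy $2^h\le\delta_2$. Applying Lemma~\ref{lem:near} if $j\le2h$, and Lemma~\ref{lem:far} otherwise, gives
\[
\prsat(n,T)\le\left(\frac{\delta_e}{2}+4h+\max\left\{2,\frac{\delta_e-2}{2^h-1}\right\}\right)n+O(1).
\]
The first bound follows by taking $h=1$. For the second, take $h=\lfloor\log_2\delta_2\rfloor$. Then $2^h-1\ge(\delta_2-1)/2$, so the maximum is at most $2\delta_e/(\delta_2-1)$.
\end{proof}

\section{Extremal trees of a given order}\label{sec:extremal}

For small trees, the additive constant in Theorem~\ref{thm:general} is too large for a comparison with the star. We handle all orders at once with a different choice of $J$ in Lemma~\ref{lem:core}.

\begin{lemma}\label{lem:nonleaves}
If $T$ has $m$ non-leaves, then $\prsat(n,T)\le\frac{m+s-1}{2}\,n+O(1)$.
\end{lemma}
\begin{proof}
Suppose first that $r$ is adjacent to every other non-leaf. Then either $T$ has diameter $3$, or it has diameter $4$ and $r$ is its middle. Theorem~\ref{thm:parity} or Lemma~\ref{lem:near} gives $\prsat(n,T)\le\frac{s+1}{2}n+O(1)$, which suffices since $m\ge2$.

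Otherwise $m\ge4$. Put $q:=m-2$ and $D:=q+s-1$. Let $H$ be the ball of radius $k$ about a vertex $x$ in the $q$-regular tree. We apply Lemma~\ref{lem:core} with $X=V(H)$, $J=K_{D,D}$, and $c=0$.

Colour $H$ properly with $[q]$ and each copy of $J$ properly with $[D]$. Give distinct new colours to the \emph{joining} edges, that is, the edges between $H$ and the copies of $J$. Consider a copy $T'$ of $T$. If $T'$ contains no edge of a copy of $J$, then its non-leaves lie in $H$ and span $m-1>q$ edges. If $T'$ lies inside a copy of $J$, then it has $k-1>D$ edges there. In neither case is it rainbow.

In the remaining case, each component of $T'-V(H)$ is incident with exactly one joining edge of $T'$ and contains a leaf of $T'$. Some component has at least two vertices, so by Observation~\ref{obs:branch} it contains at least $s$ leaves. As $T$ has $k-m$ leaves, $T'$ has at most $k-m-s+1$ joining edges. It therefore has at least $m+s-2=D+1$ edges with colours in $[D]$, and is not rainbow. This proves (1).

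Now take any proper colouring of $H$ and any set $O_x$ of $q+s$ obstacles, at most one of which is a vertex. The non-leaves of $T$ other than $a$ span a tree with $q$ edges, in which $r$ has degree at most $q-1$. Map $r$ to $x$ and its neighbours in this tree to distinct neighbours of $x$. If $O_x$ contains a vertex, do this without entering the component of $H-x$ that contains it. Observation~\ref{obs:greedy}, with $S=\emptyset$, completes this to a rainbow embedding, which also stays out of that component. Every vertex of $H$ is a hub, so this is an $x$-frame. It uses $q$ colours and no vertex of $O_x$, and hence avoids at least $s$ elements of $O_x$. This proves (2).
\end{proof}

\extremal*

\begin{proof}
If $T$ is a path, then $\prsat(n,T)=n+O(1)$ by~\cite[Corollary~1.4]{LM}, and the upper bound holds since $k\ge5$. Otherwise $T$ has at least $\max\{3,2s\}\ge s+2$ leaves. It then has $m\le k-s-2$ non-leaves, and the upper bound follows from Lemma~\ref{lem:nonleaves}.

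If $T$ has diameter $3$, then $\delta_2(T)\ge3$ because $T\ne T_k^*$, and the lower bound follows from~\eqref{eq:lower}. So suppose that $T$ has diameter at least $4$, and let $G$ be properly rainbow $T$-saturated.

At most one tree component of $G$ has maximum degree at most $k-2$. Indeed, two such components could be joined, at vertices of degree at most $1$, into a tree with a proper colouring using $k-2<|E(T)|$ colours.

Next, a tree with maximum degree at least $k-1$ and at most $k+1$ vertices is a star or a copy of $T_{k+1}^*$. Adding a suitable edge turns it into a star with one extra edge, which has no path of length $4$. So no such tree is a component of $G$. Thus all but at most one of the tree components have at least $k+2$ vertices, and $|E(G)|\ge n-\frac{n}{k+2}-1$.
\end{proof}

\section{Classical saturation}\label{sec:classical}

Without colours, we can use a core with one vertex too few for the non-leaves of $T$.

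\classical*

\begin{proof}
Let $T$ have $m$ non-leaves, and note that $s\ge2$. Let $H$ consist of a clique $Q$ on $m-1$ vertices with $k$ pendant edges at each vertex, and fix $x\in Q$. Call a subtree of $T$ a \emph{link} if it has at most $s$ vertices and exactly two edges leave it, both of which lead to non-leaves. Every link contains a non-leaf of $T$.

In each case below, we construct a $T$-free graph by attaching small cliques to a bounded graph. We show that any new edge incident with an attached clique creates a copy of $T$. After adding $O(1)$ isolated vertices to reach order $n$, we can therefore saturate the graph with $O(1)$ further edges.

\textbf{Case 1:} $T$ has a link. Join disjoint copies of $K_s$ to $x$. By Observation~\ref{obs:branch}, no copy of $T$ contains an edge of an attached clique. All $m$ non-leaves of a copy would thus lie in $Q$, so the graph is $T$-free.

Add an edge $yz$ with $y$ in an attached clique. If $z\notin Q$, map $r$ to $x$ and $a$ to $y$, and map the leaves at $a$ to $z$ and the rest of this clique. If $z\in Q$, embed a link in this clique so that one of the edges leaving it is $yz$ and the other ends at $x$. In both cases the remaining non-leaves fit in $Q$, and the remaining leaves fit on pendant vertices. This gives $\sat(n,T)\le\frac{s+1}{2}n+O(1)$.

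\textbf{Case 2:} $T$ has no link. Take a disjoint copy $H'$ of $H$, with corresponding clique $Q'$ and vertex $x'$. Join disjoint copies of $K_{s-1}$ to both $x$ and $x'$.

Suppose that a copy of $T$ has a non-leaf in an attached clique. Let $Z$ be the component containing it in the part of the copy inside that clique. Either one or two edges of the copy leave $Z$. If there are two, then one leads to a leaf, since $Z$ is not a link, and we add this leaf to $Z$. Now $Z$ has between $2$ and $s$ vertices, and exactly one edge leaves it. This contradicts Observation~\ref{obs:branch}. So the non-leaves of any copy lie in $Q\cup Q'$. They span a connected graph on $m$ vertices, which is impossible. Hence the graph is $T$-free.

Add an edge $yz$ with $y$ in an attached clique. By symmetry, assume that $z\notin V(H)$. Embed $T^-$ in $H$ with $r$ mapped to $x$. Map $a$ to $y$, and map its leaves to $x'$, $z$, and the other $s-2$ vertices of the clique. This is a copy of $T$, so $\sat(n,T)\le\frac{s+2}{2}n+O(1)$.
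\end{proof}

\section{Concluding remarks}\label{sec:concl}

We have found $\prsat(n,T)$ up to an additive constant for almost every tree, and bounded it for every non-star tree in terms of one end-star. The exact asymptotics for an arbitrary tree remain open. The first thing to decide is whether Theorem~\ref{thm:parity} needs its parity condition.

\begin{question}\label{q:half}
Does every non-star tree $T$ satisfy $\prsat(n,T)\le\frac{\delta_e(T)}{2}n+O(1)$?
\end{question}

By Theorem~\ref{thm:parity} and Lemma~\ref{lem:near}, the answer is yes when the diameter is at most $4$. Lane and Morrison~\cite[Theorem~1.5]{LM} showed that a tree of diameter at least $4$ can satisfy $\prsat(n,T)\le n+o(n)$ only if $\delta_e(T)=2$. A positive answer to Question~\ref{q:half} would make this necessary condition sufficient.

The minimum end-degree does not give the right order of magnitude for every tree. Let $T$ consist of two copies of $K_{1,s}$ whose centres are joined by a path of length $3$. Then $K_{2,n-2}$ is $T$-free. Suppose that we add two edges with a common endpoint inside its large class. Every proper colouring then has a rainbow path of length $3$ between the two vertices of the small class, and for large $n$ this path extends to a rainbow copy of $T$. So $\prsat(n,T)\le\frac52n+O(1)$ for every $s$. These trees have $\wt(T)=2$, so they leave open the possibility that the first bound in~\eqref{eq:lower} always has the right order.

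\begin{question}
Is there an absolute constant $C$ such that $\prsat(n,T)\le C\wt(T)\,n+O(1)$ for every tree $T$?
\end{question}

\end{document}
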